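\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cur}{cur}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
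\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Reduction type of smooth plane quartics\\ in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth plane quartic over a discretely valued field of residue
characteristic $p$. For $p\ne2,3,5,7$, Lercier, Liu, Lorenzo Garc\'ia and
Ritzenthaler characterized potentially good hyperelliptic reduction of $C$ by
the valuations of explicit invariants. We remove the restriction on $p$. Our
invariants are the coefficients of one resultant, which is defined over $\Z$ and
does not depend on $p$. They also detect potentially good quartic reduction,
with no conjectural input when $p=3$. In the hyperelliptic case we write down
the smooth model: for every $p\neq7$, including $p=2$, it comes from the
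osculating conic at one of the $84$ sextactic points. Finally, a larger
resultant of the same kind determines, for all $p$, the dual graph of the stable
reduction with its genera and thicknesses.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(K,v)$ be a discretely valued field of residue characteristic $p\ge0$, and
fix an extension of $v$ to $\bar K$. Let $C/K:F=0$ be a smooth plane quartic.
The special fiber of its stable model is a smooth quartic, a smooth
hyperelliptic curve, or a singular curve. In the first two cases $C$ has
\emph{potentially good quartic}, respectively \emph{hyperelliptic, reduction}.
The problem is to tell the three cases apart by the valuations of invariants of
$F$. We write $D$ for the discriminant of ternary quartics. It is an integral
invariant of degree $27$ which, over any field, vanishes exactly on the singular
quartics \cite{Dem12}.

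Lercier, Liu, Lorenzo Garc\'ia and Ritzenthaler proved
\cite[Thm.~1.10]{LLLR21} that, for $p\ne2,3,5,7$, the curve $C$ has potentially
good hyperelliptic reduction if and only if
\[
v_{\mathrm{DO}}(I_3(F))=0,\qquad v_{\mathrm{DO}}(I_{27}(F))>0,\qquad
v_\iota(I_3(F)^5I_{27}(F))=0 .
\]
The valuations are normalized here by the Dixmier--Ohno invariants and by six
further explicit invariants $\iota$. They show that their method breaks down for
the Klein quartic at $7$ \cite[Rem.~5.15]{LLLR21}. They also characterize
potentially good quartic reduction, by invariants which are explicit for $p\ne3$
and depend on a conjecture for $p=3$ \cite[Thms.~1.9, 4.1 and 4.3]{LLLR21}.

Further progress has been made since. For $p\ne2$, hyperelliptic reduction is
characterized in \cite{LLR19} by theta constants, and a smooth model is built
from the bitangents. Singular reductions are related to the Dixmier--Ohno
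invariants in \cite{BDLL24}, again for $p\ne2,3,5,7$, and conjecturally to
Cayley octads in \cite{BDDLL23}. Algorithms for the stable reduction are given
in \cite{Oss25} for $p=3$, and in \cite{SSW26} for all $p$ provided that the
reduction is not hyperelliptic. None of these works gives a criterion by
invariants for good hyperelliptic reduction at $2$.

We give one criterion for all $p$. It rests on a normal form for a quartic with
a marked point $P$. Put $Q=yz-x^2$. If $P$ is not a flex, we can choose
coordinates in which $P=(0:0:1)$ and $C$ has the equation
\begin{equation}\label{eq:normal}
aQ^2+Qh+g=0,\qquad
\begin{aligned}
h&=z^2+h_1xz+h_2yz+h_3xy+h_4y^2,\\
g&=y^2(g_5xz+g_6yz+g_7xy+g_8y^2).
\end{aligned}
\end{equation}
We call this a \emph{normal form} at $P$. The conic $Q=0$ is the osculating
conic, and Lemma~\ref{lem:normal} gives formulas for the coefficients.

\begin{definition}\label{def:A}
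To a normal form we attach $E=a+h_1^2-2h_2$ and the polynomials
\[
\eta=X^4+h_1X^3+h_2X^2+(h_3-2g_5)X+h_4,\qquad
\kappa=g_5X^3+g_6X^2+g_7X+g_8 .
\]
Let $\eta_i$ be the coefficient of $X^{4-i}$ in $\eta$, and let $\Res(\eta,f)$
be the product of the values of $f$ at the roots of $\eta$. The covariants $A_i$
and their weights $d_i$ are as follows.
\[
\begin{array}{l|c@{\qquad}l|c@{\qquad}l|c}
&d_i&&d_i&&d_i\\ \hline
A_1=\eta_1^3-4\eta_1\eta_2+8\eta_3&3&A_6=\Res(\eta,\kappa')&20&A_{11}=E^4A_7&32\\
A_2=\eta_2^2-3\eta_1\eta_3+12\eta_4&4&A_7=\Res(\eta,\kappa)&24&A_{12}=D&54\\
A_3=\disc\eta&12&A_8=EA_4&5&A_{13}=ED&56\\
A_4=g_5&3&A_9=E^2A_5&12&&\\
A_5=g_6^2-3g_5g_7&8&A_{10}=E^4A_6&28&&
\end{array}
\]
Here $D$ is evaluated on the normal form. We say that $A_i$ is \emph{dominant}
at $P$ if $v(A_i)/d_i=\min_jv(A_j)/d_j$.
\end{definition}

Dominance does not depend on the choice of normal form. As $P$ varies, $A_i$
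defines a ternary form of degree $7d_i$ modulo $F$ (Section~\ref{sec:flex}).

\begin{definition}\label{def:R}
Let $M=\operatorname{lcm}(d_i)=30240$. For the quartic $F$ with indeterminate
coefficients, let $R(F;u,u')$ be the primitive part, with respect to the
variables $u,u'$, of
\[
\Res\Bigl(F,\ \sum_{i=1}^{13}u_iA_i^{M/d_i},\ \sum_{i=1}^{13}u'_iA_i^{M/d_i}\Bigr).
\]
Its coefficients are $\SL_3$-invariants of $F$, defined over $\Z$ and all of the
same degree. No smooth quartic annihilates all of them
(Proposition~\ref{prop:res}). For $C/K:F=0$, divide their values by one of least
valuation. After this normalization,
\begin{itemize}
\item $\nu_i(F)$ is the least valuation of the coefficient of a monomial
involving $u_i$ or $u_i'$;
\item $\nu_*(F)$ is the valuation of the coefficient of the monomial which is a
power of $u_4u_6'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:main}
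Let $C/K:F=0$ be a smooth plane quartic, with $p\ge0$ arbitrary.
\begin{enumerate}
\item $C$ has potentially good hyperelliptic reduction if and only if
$\nu_{12}(F)>0$ and $\nu_{13}(F)=0$.
\item $C$ has potentially good quartic reduction if and only if either
$\nu_{12}(F)=0$, or $p=3$, $\nu_*(F)=0$ and $\nu_{10}(F)>0$.
\end{enumerate}
\end{theorem}

The second alternative in (b) accounts for special fibers all of whose points
are flexes, such as the Fermat quartic in characteristic $3$. Part (b) makes the
conjecture of \cite{LLLR21} unnecessary for this purpose, but does not prove it.

The coefficients of $R$ have very large degree, and one should not expand them.
To apply (a) it is enough to evaluate the thirteen polynomials $A_i$ at finitely
many points, and this also produces the model.

\begin{theorem}\label{th:model}
Put $A=A_4$ if $p\ne7$, and $A=A_6$ if $p=7$. Then $C$ has potentially good
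hyperelliptic reduction if and only if $A$ is not identically zero on $C$ and
has a zero $P$, not a flex, at which $A_{13}$ is dominant and $A_{12}$ is not.
In this case, choose a normal form at $P$ with $h_4=0$ and $v(A_{13})=0$. The
smooth model of $C$ is then given in $\PP(1,1,1,2)$ by
\begin{equation}\label{eq:model}
a^{-1}w=Q,\qquad w^2+hw+ag=0 .
\end{equation}
\end{theorem}

For $p\ne7$ the points to be tested are the sextactic points, of which there are
at most $84$. For $p=7$ there are at most $560$ points.

\begin{example}
Let $p\neq7$, let $v(\pi)=1$, and take $F=Q^2+Qz^2+\pi xy^3$. This is a normal
form with $E=1$, $\eta=X^4$ and $\kappa=\pi X$. The nonzero covariants are
$A_6=A_{10}=\pi^4$ and $A_{12}=A_{13}=D$. After a rescaling by $\pi^{-1/7}$
(see Section~\ref{sec:normal}), formula~\eqref{eq:aD} below gives $v(D(F))=8$.
The least of $\frac4{20},\frac4{28},\frac8{54},\frac8{56}$ is $\frac17$, so
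$A_{13}$ is dominant and $A_{12}$ is not. The special fiber of \eqref{eq:model}
is $w^2+w+x^7=0$, in particular for $p=2,3,5$.
\end{example}

The construction extends to several marked points, and it then describes the
singular reductions as well.

\begin{theorem}\label{th:stable}
Let $R^{\mathrm{st}}$ be the resultant defined in Section~\ref{sec:Rst}. Its
coefficients are $\SL_3$-invariants of ternary quartics defined over $\Z$. By a
rule independent of $K$ and $p$, their valuations at $F$ determine
\begin{enumerate}
\item the dual graph of the stable reduction of $C$, the genus of each component
and the thickness of each node;
\item whether $C$ potentially has a plane model with GIT-stable special fiber.
\end{enumerate}
\end{theorem}

By \cite{SSW26}, where $p>0$, the property in (b) fails exactly when the stable
reduction is hyperelliptic. The resultant $R^{\mathrm{st}}$ has a closed
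formula, but it is far too large for computation.

Section~\ref{sec:local} proves a criterion at a single point of $C$. It uses the
toggle models of \cite{LLLR21}. Normalizing a plane curve by its osculating
conic goes back to Halphen \cite{Hal78}, and the image of $C$ under the $A_i$ is
a variant of the signature curves studied in characteristic $0$ in \cite{KRV19}.
Section~\ref{sec:res} passes from covariants to invariants. That a degeneration
can be read from an initial form of the Chow form is an idea of \cite{KSZ92}.
Theorems~\ref{th:main} and~\ref{th:model} are proved in Section~\ref{sec:good},
and Theorem~\ref{th:stable} in Section~\ref{sec:stable}. No computer calculation
is used.

\section{Good reduction in terms of normal forms}\label{sec:local}

The stable model commutes with extensions of valued fields. From now on we
therefore replace $K$ by an algebraic closure of its completion. We write $\cO$,
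$\m$, $k$ for the valuation ring, its maximal ideal and the residue field, and we
drop the word ``potentially''. The value group is $\Q$. Every model is defined
over a complete discrete valuation ring, so results over such rings remain
available. A bar denotes reduction modulo $\m$.

\subsection{Normal forms and their covariants}\label{sec:normal}

Let $F=\sum f_{ij}x^iy^jz^{4-i-j}$ have coefficients in any ring. We call $F$
\emph{adapted} if $f_{00}=f_{10}=0$ and $f_{01}=1$, and \emph{prepared} if
moreover $f_{20}=-1$. The \emph{rescaling} of $F$ by $s$ is
$s^{-2}F(sx,s^2y,z)$. It multiplies $f_{ij}$ by $s^{i+2j-2}$, and we call
$i+2j-2$ the weight of $f_{ij}$. Let $U$ be the group of substitutions
$(x,y,z)\mapsto(x+uy,\,y,\,z+qx+ry)$.

A quartic over a field has a prepared equation at each smooth point which is not
a flex. Two such equations differ by a rescaling and an element of $U$.

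\begin{lemma}\label{lem:normal}
Let $F$ be prepared.
\begin{enumerate}
\item The form $F(x,y,z-\rho x-\sigma y)$ has the shape \eqref{eq:normal} if and
only if
\[
\rho=f_{30}+f_{11},\qquad \sigma=\rho f_{30}+f_{40}+f_{21}+f_{02}.
\]
\item If $F$ has the shape \eqref{eq:normal}, then $\sum g_jx^j=F(x,x^2,1)$ and
\[
a=f_{40},\quad h_1=-f_{30},\quad h_2=-f_{21}-2a,\quad h_3=-f_{31},\quad h_4=-f_{22}.
\]
\item Through \textup{(a)} and \textup{(b)}, $A_i$ is a polynomial over $\Z$ in
the coefficients of a prepared form. It has weight $d_i$ and is invariant under
$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By division with respect to $x$, every quartic form is uniquely $aQ^2+Qh+g$ with
$h,g$ of degree at most $1$ in $x$. So a prepared form has the shape
\eqref{eq:normal} exactly when $x^5$ divides $F(x,x^2,1)$. With
$\ell=1-\rho x-\sigma x^2$ we have
\[
F(x,x^2,\ell)\equiv x^2\ell^2(\ell-1)+x^3(f_{30}\ell+f_{11}\ell^2)
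+x^4(f_{40}+f_{21}+f_{02})\pmod{x^5},
\]
which gives (a). Part (b) is a comparison of coefficients.

By (a), two normal forms in one $U$-orbit differ by a substitution
$\tau_u=(x+uy,\,y,\,z+2ux+u^2y)$. This fixes $Q$, and acts by
\begin{align*}
z^2&\mapsto z^2+4uxz+6u^2yz+4u^3xy+u^4y^2-4u^2Q, & yz&\mapsto yz+2uxy+u^2y^2,\\
xz&\mapsto xz+3uyz+3u^2xy+u^3y^2-2uQ, & xy&\mapsto xy+uy^2 .
\end{align*}
It follows that $a\mapsto a-2uh_1-4u^2$ and
\begin{equation}\label{eq:tau}
(E,\ \eta(X),\ \kappa(X))\longmapsto(E,\ \eta(X+u),\ \kappa(X+u)).
\end{equation}
The expressions $A_1,\dots,A_7$ are unchanged by translation of $X$, and $D$ is
$\SL_3$-invariant. Finally, $a$, $h_i$, $g_j$ have weights $2$, $i$, $j-2$.
Since $D(F\circ T)=\det(T)^{36}D(F)$, the weight of $D$ is $3\cdot36-2\cdot27=54$.
\end{proof}

In the next lemma we regard $A_1,\dots,A_7$ as functions of a monic quartic
$\eta$ and a polynomial $\kappa$ of degree at most $3$.

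\begin{lemma}\label{lem:null}
\leavevmode
\begin{enumerate}
\item Over an algebraically closed field, $A_1=A_2=A_3=0$ implies that $\eta$ is
a fourth power. If also $A_4=\dots=A_7=0$, then $\kappa=0$.
\item Over $K$, if $\eta(0)=0$ and $A_1,\dots,A_7\in\cO$, then
$\eta,\kappa\in\cO[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translate a double root of $\eta$ to $0$. Then $A_2=\eta_2^2$, so
$\eta_2=0$ and $A_1=\eta_1^3$. Hence $\eta=X^4$. The other four equations now
read, in turn, $g_5=0$, $g_6^2=0$, $g_7^4=0$ and $g_8^4=0$.

(b) Otherwise, rescale by some $s\in\m$ so that the eight coefficients become
integral and one of them is a unit. Then $A_1,\dots,A_7\in\m$. By (a) we get
$\bar\eta=X^4$ and $\bar\kappa=0$, a contradiction.
\end{proof}

\subsection{Toggle models and their discriminant}

Let $h$ and $b$ be forms of degrees $2$ and $4$, both of degree at most $1$ in
$x$. They are determined by $h(x,x^2,1)=\sum_{i=0}^4h_ix^i$ and
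$b(x,x^2,1)=\sum_{j=0}^8b_jx^j$. In $\PP(1,1,1,2)$ consider
\[
\cT(t,h,b):\qquad tw=Q,\qquad w^2+hw+b=0 .
\]
This is a flat proper family of curves over $\Z[t,h_i,b_j]$. For $t\ne0$ the
fiber is the plane quartic $Q^2+tQh+t^2b=0$. For $t=0$ it is a double cover of
the conic $Q=0$. That cover is smooth exactly when $\Delta_0\ne0$, where
$\Delta_0\in\Z[h_i,b_j]$ is $2^{-16}$ times the discriminant of the binary octic
$h^2-4b$ \cite[\S2]{Liu96}. The polynomial $\Delta_0$ is irreducible over $\Q$.
It is primitive, because smooth hyperelliptic curves of genus $3$ exist in every
characteristic.

The following lemma is an integral version of the last assertion of
\cite[Prop.~5.6]{LLLR21}.

\begin{lemma}\label{lem:disc}
We have $D(Q^2+tQh+t^2b)=t^{28}\Delta(t,h,b)$, where $\Delta\in\Z[t,h_i,b_j]$ and
$\Delta(0,h,b)=\pm\Delta_0$.
\end{lemma}

\begin{proof}
The generic fiber of $\cT$ is smooth, so the left side is nonzero. Write it as
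$t^m\Delta$ with $t\nmid\Delta$. In $\Spec\Z[t,h_i,b_j]$, the hypersurface
$\Delta=0$ is the closure of its part where $t\neq0$. So it lies in the closed
set over which $\cT$ is singular. Hence $\Delta(0,h,b)=\pm\Delta_0^e$ for some
$e\ge0$.

The substitution $(t,h,b)\mapsto(t/\lambda,\lambda h,\lambda^2b)$ multiplies
$\Delta$ by $\lambda^m$ and $\Delta_0$ by $\lambda^{28}$. Thus $m=28e$. Now $m>0$
because $D(Q^2)=0$, and $m\le54$ because $\deg D=27$. So $e=1$.
\end{proof}

For a normal form with $a\ne0$ we obtain
\begin{equation}\label{eq:aD}
aD=\Delta(a^{-1},h,ag).
\end{equation}

\begin{lemma}\label{lem:toggle}
Let $\cX/\cO$ be a smooth model of $C$ with hyperelliptic special fiber. Let $B$
be a local domain dominating $\cO$. Let $P\in\cX(B)$, and assume that its closed
point is not a ramification point of $\cX_k\to\PP^1$. Then
$\cX_B\simeq\cT(t,h,b)$, with
\[
P=(0:0:1:0),\qquad h_0=1,\qquad b_0=\dots=b_4=0,
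\]
and with $t$ a unit of $B$ times a nonzero element of $\m$.
\end{lemma}

\begin{proof}
By \cite[Thms.~2.8 and 2.9]{LLLR21}, which together cover all $p$, the model
$\cX$ has equations $tw=q$, $w^2+Hw+G=0$. Here $0\ne t\in\m$, the forms $q,H,G$
are integral of degrees $2,2,4$, and $\bar q=0$ is a smooth conic.

The special fiber is \'etale over this conic at the closed point of $P$, and
quadratic forms cut out all sections of $\cO_{\PP^1}(4)$ on the conic. By
Nakayama's lemma, quadratic forms over $B$ surject onto the sections of $\cO(2)$
on the divisor $5P$. So, after subtracting a quadratic form from $w$, we may
assume that $w$ vanishes on $5P$. This changes $q$ by a multiple of $t$. The
conic $q=0$ is now smooth over $B$ and contains the image of $P$. We choose
coordinates in which this point is $(0:0:1)$ and $q=Q$, absorbing a unit into
$t$.

Dividing $G$ and $H$ by $Q$ and using $Q=tw$, we rewrite the second equation as
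$cw^2+hw+b=0$. Here $c\in1+tB$, and $h,b$ have degree at most $1$ in $x$. On the
chart $z=1$, the function $x$ is a parameter along $P$, and $w\equiv0$,
$y\equiv x^2$ modulo $x^5$. Hence $b_0=\dots=b_4=0$. Since $P$ is unramified,
$h_0$ is a unit. It remains to take $cw/h_0$ as the new $w$.
\end{proof}

\subsection{A criterion at one point}

\begin{proposition}\label{prop:local}
Let $P\in C(K)$.
\begin{enumerate}
\item $P$ is a non-flex at which $A_{12}$ is dominant if and only if $C$ has good
quartic reduction and $\bar P$ is not a flex.
\item $P$ is a non-flex at which $A_{13}$ is dominant and $A_{12}$ is not if and
only if $C$ has good hyperelliptic reduction and $\bar P$ is not a ramification
point. In this case \eqref{eq:model} is the smooth model, for any normal form at
$P$ with $h_4=0$ and $v(A_{13})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a non-flex. By \eqref{eq:tau} and a rescaling, we can choose a normal
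form with $h_4=0$ and $\min_iv(A_i)/d_i=0$. Apply Lemma~\ref{lem:null}(b) to
$(\eta,\kappa)$ and to $(\eta,E\kappa)$. It shows that $h$, $g$, $Eg$ and $a-E$
are integral.

Suppose that $E\in\cO$. Then the normal form is integral. If $A_{12}$ or
$A_{13}$ is dominant, $D$ is a unit. So $A_{12}$ is dominant, and we have a
smooth plane model on which $\bar P$ is not a flex.

Suppose that $v(E)<0$. Then $a/E$ is a unit, so $a^{-1}\in\m$ and $ag$ is
integral. Since $v(D)>v(ED)\ge0$, the covariant $A_{12}$ is not dominant. If
$A_{13}$ is dominant, $aD$ is a unit. By \eqref{eq:aD} and
Lemma~\ref{lem:disc}, the model \eqref{eq:model} is then smooth with
hyperelliptic special fiber. The point $\bar P$ is unramified because $h_0=1$.
This proves both direct implications.

Conversely, in the situation of (a), the smooth plane model has an integral
normal form at $P$, with $D$ a unit. In the situation of (b),
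Lemma~\ref{lem:toggle} with $B=\cO$ gives a normal form with $a=1/t$ and $g=tb$.
Then $E/a$ is a unit, and $\eta$, $\kappa$, $E\kappa$ are integral. By
\eqref{eq:aD} we have $v(ED)=0<v(D)$.
\end{proof}

\section{From covariants to invariants}\label{sec:res}

To eliminate $P$ we take a resultant. The difficulty is that all the $A_i$
vanish at a hyperflex. We remove these base points by one blow-up of the
universal curve, which keeps the fibers one-dimensional.

\subsection{The covariants at a flex}\label{sec:flex}

Let $S$ be the scheme over $\Z$ of quartic forms with $D$ invertible, and let
$\cC\to S$ be the universal curve. Locally on $\cC$, choose an adapted equation
$F$ at the varying point, and put $\gamma=-f_{20}$. The flexes are defined by
$\gamma=0$. We write $\cC^\circ$ for their complement. The form
\[
F^\flat=\gamma^{-3}F(\gamma x,\gamma^3y,z)
\]
is prepared, and its remaining coefficients $\gamma^{i+3j-3}f_{ij}$ are regular
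even where $\gamma=0$.

Changing $F$ by an element of $U$ changes $F^\flat$ by an element of $U$.
Replacing $F$ by $\mu^{-1}F(\lambda x,\mu y,z)$ multiplies $\gamma$ by
$\lambda^2/\mu$ and rescales $F^\flat$ by $\lambda^3/\mu$. The cotangent and
normal bundles of the curve are $\cO(1)$ and $\cO(4)$. So the $A_i(F^\flat)$ glue
to sections $A_i$ of $\cO(7d_i)$, and $\gamma$ defines a section $W$ of $\cO(6)$,
of degree $3$ in the coefficients of the quartic. Concretely, at a point $(x,y)$
of an affine equation $f=0$, one evaluates on the adapted equation
$f(x+f_y\xi,\ y-f_x\xi+\zeta/f_y)$ in the variables $\xi,\zeta$. Note that
\begin{equation}\label{eq:A12}
A_{12}=\gamma^{63}D(F).
\end{equation}

An element of $U$ changes $f_{30}$ by a multiple of $\gamma$. So the ideals
$(\gamma,f_{30}^2)$ glue to an ideal sheaf $\cJ$, supported on the hyperflexes.
Let $\widetilde\cC$ be the blow-up of $\cC$ along $\cJ$, and put
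$\cM=\cJ\cO_{\widetilde\cC}\otimes\cO(14)$.

\begin{lemma}\label{lem:blowup}
The fibers of $\widetilde\cC\to S$ have dimension $1$. The $s_i=A_i^{M/d_i}$ are
sections of $\cM^{M/2}$ without common zero. At a geometric point above a flex,
$(s_1:\dots:s_{13})$ is obtained by evaluating on a prepared form
\[
F_{\alpha,\beta}=yz^3-x^2z^2+\alpha x^3z+\beta x^4,\qquad(\alpha,\beta)\ne(0,0).
\]
In particular $s_{12}=s_{13}=0$ at such a point.
\end{lemma}

\begin{proof}
Two hyperflexes of a smooth quartic differ by a $4$-torsion point of the
Jacobian, so there are finitely many. As $\cJ$ has two local generators, the
fiber of the blow-up over each of them lies in $\PP^1$. This proves the first
claim.

Give $f_{30}$ order $1$ and $\gamma$ order $2$. The coefficients $f_{30}$ and
$\gamma f_{40}$ of $x^3z$ and $x^4$ in $F^\flat$ have order equal to their
weight. For every other nonconstant coefficient, the order $2(i+3j-3)$ exceeds
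the weight $i+2j-2$. So a monomial of weight $2n$ in these coefficients lies in
$\cJ^n$, and $s_i$ is a section of $\cM^{M/2}$.

Let $\epsilon$ be a local generator of $\cJ\cO_{\widetilde\cC}$. On a finite
normal cover containing $\sqrt\epsilon$, rescale $F^\flat$ by $1/\sqrt\epsilon$.
The result has regular coefficients. Above a flex it specializes to
$F_{\alpha,\beta}$, with $\alpha=f_{30}/\sqrt\epsilon$ and
$\beta=f_{40}\gamma/\epsilon$. If $\alpha=0$, then $\gamma/\epsilon$ is a unit
and we are above a hyperflex. There $f_{40}\neq0$, since the tangent line is not
a component. Hence $(\alpha,\beta)\ne(0,0)$.

The form $F_{\alpha,\beta}$ is irreducible, or is $z$ times an irreducible
cubic. So its normal form is not divisible by $Q$, that is, $\kappa\neq0$. By
Lemma~\ref{lem:null}(a), one of $A_1,\dots,A_7$ is nonzero on it. It is singular
at $(0:1:0)$, so $A_{12}=A_{13}=0$. Finally, $s_{12}$ has no zero on
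$\cC^\circ$ by \eqref{eq:A12}.
\end{proof}

\subsection{Resultants and their reduction}

For $N\ge1$, let $\cY$ be the closure of $(\cC^\circ)^N$ in $\widetilde\cC^N$,
the powers being taken over $S$. It is integral and proper over $S$, with fibers
of dimension $N$. For $N=1$ it is $\widetilde\cC$.

Let $(s_i)$ be a finite family of sections without common zero of
$\cM^n\boxtimes\dots\boxtimes\cM^n$ on $\cY$, with $n>0$. Assume that the map to
projective space which they define is invariant under $\GL_3$ and under scaling
of $F$. Put $\ell_j=\sum_iu_{ji}s_i$ for $0\le j\le N$.

The generic quartic has no hyperflex. So the generic fiber of $\cY$ is its $N$-th
power, and the line bundle is ample there. The resultant of
$\ell_0,\dots,\ell_N$ on this fiber is a power of the Chow form of the image
\cite[Ch.~3]{GKZ94}. We scale it so that its coefficients lie in the polynomial
ring $\Z[F]$ and have no common factor, and call it the \emph{primitive
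resultant} $R(F;u)$. Definition~\ref{def:R} is the case $N=1$,
$s_i=A_i^{M/d_i}$.

\begin{proposition}\label{prop:res}
The coefficients of $R$ are homogeneous $\SL_3$-invariants of the same degree.
Let $F$ be a smooth quartic over any algebraically closed field. Then $R(F;u)=0$
if and only if $\ell_0,\dots,\ell_N$ have a common zero on the fiber $\cY_F$. In
particular the polynomial $R(F;\cdot)$ is nonzero.
\end{proposition}

\begin{proof}
Let $\mathbb A$ be the affine space of the $u_{ji}$. The equations
$\ell_0=\dots=\ell_N=0$ define a vector bundle over $\cY$. So their locus has a
closed irreducible image in $S\times\mathbb A$. By Gauss's lemma, $\pm R$ is a
power of an irreducible polynomial, so its zero set is irreducible too. The two
sets have the same nonempty generic fiber over $S$, hence they are equal. On a
scheme of dimension $N$, general sections $\ell_0,\dots,\ell_N$ of a base point
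free system have no common zero. Thus $R(F;\cdot)\neq0$.

The zero set of $R$ is stable under $\SL_3$ and under scaling of $F$. Both groups
therefore act on $R$ by a character, which proves the first assertion.
\end{proof}

Now let $F$ be defined over $K$. Let $Y$ be the image of $\cY_F(K)$ in projective
space, and $\bar Y$ the set of reductions of its points. Let $\bar R$ be the
reduction of $R(F;\cdot)$ after division by a coefficient of least valuation.

\begin{lemma}\label{lem:val}
\leavevmode
\begin{enumerate}
\item $\bar R(\bar u)=0$ if and only if the corresponding linear forms have a
common zero on $\bar Y$.
\item $\bar R$ involves one of $u_{0i},\dots,u_{Ni}$ if and only if, at some
point of $\cY_F(K)$, the section $s_i$ has the least valuation in the family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point of $\bar Y$ and linear forms through it lift to a point of $Y$ and
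linear forms through it. Conversely, every zero of $\bar R$ lifts to a zero of
$R(F;\cdot)$: restrict to a line through it on which $\bar R\ne0$, and use the
Newton polygon. Now apply Proposition~\ref{prop:res}.

(b) The second condition says that some $\bar y\in\bar Y$ has $\bar y_i\ne0$. If
there is no such point, the zero set of $\bar R$ is stable under translation of
the $u_{ji}$, so $\bar R$ does not involve them. Suppose that there is one.
Whatever the values of the other variables, we can choose the $u_{ji}$ so that
all the forms vanish at $\bar y$. Since $\bar R\neq0$, it must involve some
$u_{ji}$.
\end{proof}

\section{Characterization of potentially good reduction}\label{sec:good}

In this section $N=1$ and $s_i=A_i^{M/d_i}$.

\subsection{Proof of Theorem~\ref{th:main}(a)}

Let $i\in\{12,13\}$. By Lemmas~\ref{lem:blowup} and~\ref{lem:val}(b), we have
$\nu_i(F)=0$ if and only if $A_i$ is dominant at some non-flex of $C$.

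If $\nu_{12}>0$ and $\nu_{13}=0$, the reduction is good hyperelliptic by
Proposition~\ref{prop:local}(b). Conversely, assume that it is good
hyperelliptic. Then $A_{12}$ is nowhere dominant by
Proposition~\ref{prop:local}(a). By Proposition~\ref{prop:local}(b), $A_{13}$ is
dominant at any lift of an unramified point of the special fiber. \qed

\subsection{Proof of Theorem~\ref{th:main}(b)}\label{sec:three}

By the same argument, $\nu_{12}=0$ if and only if $C$ has good quartic reduction
and the special fiber has a point which is not a flex.

A smooth quartic consisting of flexes can exist only in characteristic $3$.
Indeed, write it locally as $y=y(x)$ and let $\partial^{(n)}$ be the Hasse
derivatives. If $\partial^{(2)}y=0$, then
$3\,\partial^{(3)}y=\partial^{(1)}\partial^{(2)}y=0$, whereas there are only
finitely many hyperflexes. This settles the case $p\neq3$. For $p=3$ we need one
more lemma.

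\begin{lemma}\label{lem:three}
Let $p=3$, and assume that $C$ does not have good quartic reduction. Then $C$ has
a non-flex $P$ at which $A_4$ is not dominant, and at which either $A_6$ is not
dominant or $A_{10}$ is dominant.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $C$ has a plane model whose special fiber is one of
the following.
\begin{itemize}
\item[(I)] $Q_1Q_2=0$, where $Q_1$ is a smooth conic, $Q_1\nmid Q_2$, and $Q_2$
is not the square of a tangent line to $Q_1$.
\item[(II)] $yz^3-x^2z^2+\lambda y^2z^2+\mu y^3z=0$, with $\mu\neq0$.
\end{itemize}
By \cite[Cor.~3.5]{LLLR21} there is an integral equation $F$ with $\bar F$
GIT-semistable. By assumption $\bar F$ has a singular point, and this is a double
point by semistability \cite[\S1.12]{Mum77}. Put it at the origin of the chart
$z=1$.

Suppose that it is a node. By Hensel's lemma, after a translation
$F=\epsilon+q(x,y)+\cdots$, with $0\ne\epsilon\in\m$ and $\bar q$ a nondegenerate
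quadratic form. Multiplying $x$ and $y$ by $\sqrt\epsilon$ gives the special
fiber $z^2(z^2+\bar q)=0$, of type (I).

Suppose that it is a cusp, so that $\bar F=y^2-x^3$ plus monomials $x^iy^j$ with
$2i+3j>6$. We use the usual weighted rescaling (compare \cite{Wew26}). In
$\bar F(x+r,y+sx+t)$, the coefficients of $xy$, $y$, $1$ have initial forms $2s$,
$2t$, $t^2-r^3$, for the weights $2,1,3$ on $r,s,t$. So the origin is an isolated
common zero. The same three coefficients for $F$ then define a scheme flat over
$\cO$ at that point, and thus have a common zero in $\m^3$. After this
substitution, the only terms with $2i+3j<6$ are $c_2x^2+c_4x$. Here
$c_2,c_4\in\m$, and $c_4\ne0$ because $C$ is smooth. Substitute
$(e^2x,e^3y)$ with $v(e)=\min(v(c_2)/2,v(c_4)/4)$. The affine special fiber
becomes $y^2=f(x)$, where $f$ is a monic cubic with $f(0)=0$ and $f\neq x^3$. So
$f$ has a simple root. Translating it to $0$, exchanging $x$ and $y$, and scaling
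gives type (II).

In the remaining case $\bar F=y^2+c_1x^2y+c_2x^4$ plus monomials with $i+2j>4$.
We have $(c_1,c_2)\ne(0,0)$. Otherwise every monomial of $\bar F$ would have
positive weight for the weights $(-1,4,-3)$ on $(x,y,z)$, contradicting
semistability. Substitute $(ex,e^2y)$ with $v(e)>0$ small. The special fiber
becomes $(yz-\lambda x^2)(yz-\lambda'x^2)=0$ with $\lambda\ne0$. This has type
(I) unless $\lambda=\lambda'$.

If $\lambda=\lambda'$, write $F=q^2+\epsilon G$ over a complete discrete
valuation ring, with $v(\epsilon)$ maximal. As in the proof of
\cite[Thm.~2.8]{LLLR21}, $\bar G$ is prime to $\bar q$, since otherwise we could
complete the square. Choose coordinates with $q=Q$ and $\bar G(0,0,1)\ne0$, and
substitute $(ex,e^2y)$ with $e^4=\epsilon$. The special fiber becomes
$Q^2+cz^4=0$ with $c\ne0$, which has type (I).

\emph{Step 2.} In type (I), let $P$ reduce to a point of $Q_1$ outside $Q_2$.
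There is an integral normal form at $P$, with $Q_1=Q$, $\bar\kappa=0$ and
$Q_2=\bar aQ+\bar h$. In particular $A_4,A_6\in\m$. One of $A_1,A_2,A_3,E$ is a
unit. Otherwise Lemma~\ref{lem:null}(a) and \eqref{eq:tau} would transform $Q_2$
into $z^2$, the square of a tangent to $Q$. If one of $A_1,A_2,A_3$ is a unit,
neither $A_4$ nor $A_6$ is dominant. If $E$ is a unit the same holds, because
$A_8$ and $A_{10}$ have the same valuations as $A_4$ and $A_6$ and larger
weights.

In type (II), let $P$ reduce to $(0:0:1)$. By Lemma~\ref{lem:normal}, there is an
integral normal form at $P$ reducing to $Q\ell^2+\mu y^3\ell$, where
$\ell=z-\lambda y$. Thus $\bar\eta=(X^2-\lambda)^2$,
$\bar\kappa=\mu(X^2-\lambda)$ and $\bar E=4\lambda$. It follows that
\[
\bar A_4=0,\qquad\bar A_5=\mu^2\neq0,\qquad\bar A_6=16\mu^4\lambda^2 .
\]
So $A_4$ is not dominant. If $\lambda=0$ then $A_6$ is not dominant, and if
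$\lambda\ne0$ then $A_{10}$ is dominant.
\end{proof}

Let $p=3$. By Lemma~\ref{lem:val}, the condition $\nu_*=0$ says that $s_4$ and
$s_6$ have no common zero on $\bar Y$. The condition $\nu_{10}>0$ says that
$s_{10}$ vanishes on $\bar Y$. By Lemma~\ref{lem:three}, the two together imply
good quartic reduction.

Conversely, let $F$ be integral with $\bar F$ smooth, and suppose that
$\nu_{12}>0$. Then all points of $\bar F=0$ are flexes. By
Lemma~\ref{lem:blowup} and the properness of $\widetilde\cC$, every point of
$\bar Y$ comes from a form $F_{\alpha,\beta}$ over $k$. For this form,
Lemma~\ref{lem:normal} gives $\rho=\alpha$, $\sigma=\alpha^2+\beta$ and
\[
a=\beta-2\alpha^2,\quad h_1=-3\alpha,\quad h_2=-\alpha^2-4\beta,\quad
E=9(\alpha^2+\beta),\quad A_4=2\alpha^3+3\alpha\beta .
\]
In characteristic $3$ we get $E=0$, hence $\nu_{10}>0$. If $A_4=0$, then
$\alpha=0$, $h_4=\beta^2$ and $\kappa=2\beta^2X^2-\beta^3$. So
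$A_6=2^8\beta^{10}\neq0$, and $\nu_*=0$. \qed

\subsection{Proof of Theorem~\ref{th:model}}

Sufficiency and the description of the model are in
Proposition~\ref{prop:local}(b). Let $\cX$ be a smooth model with hyperelliptic
special fiber $\cX_k:w^2+\phi(x)w+\psi(x)=0$. By the same proposition, it is
enough to show that $A\not\equiv0$ and that some zero of $A$ reduces to an
unramified point.

\emph{Step 1: the covariant on the special fiber.} Translate $x$ and $w$ so that
a varying point of $\cX_k$ becomes the origin. The coefficients $\phi_i$,
$\psi_j$ of the new equation are regular functions of that point, and
$\psi_0=0$. The ramification points are the zeros of $\phi_0$. At these points
$\psi_1\ne0$, by smoothness. Substituting $(\phi_0^2x,\phi_0w)$ gives
\begin{equation}\label{eq:hyp}
w^2+Hw+G=0,\qquad H=1+\sum_{i\ge1}\phi_i\phi_0^{2i-1}x^i,\qquad
G=\sum_{j\ge1}\psi_j\phi_0^{2j-2}x^j .
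\end{equation}
Let $w=\sum_{n\ge1}c_nx^n$ be its power series solution. Translating $w$ by
$\sum_{n\le4}c_nx^n$ gives an equation $w^2+hw+b=0$ with $h(0)=1$ and
$b\equiv-c_5x^5\pmod{x^6}$. Let $A^*$ be the value of $A$ on the pair
\[
\eta=X^4h(1/X),\qquad\kappa=X^8b(1/X).
\]

Two equations of this shape for the same pointed curve differ by a substitution
$x\mapsto sx/(1+ux)$, which is an affine change of $X$. It multiplies $A^*$ by
$s^n$, where $n=5$ for $A_4$ and $n=28$ for $A_6$. Since $\phi_0^2$ is a section
of the pullback of $\cO_{\PP^1}(8)$, it follows that $A^*$ is a regular section
of the pullback of $\Omega^1_{\PP^1}(8)^{\otimes n}$. This line bundle has degree
$12n$.

\emph{Step 2: $A^*$ is nonzero and has an unramified zero.} At a ramification
point, \eqref{eq:hyp} becomes $w^2+w=x$ after scaling $x$. Then
$w=x-x^2+2x^3-5x^4+\cdots$ and
\[
\kappa=-14X^3+14X^2-20X+25 .
\]
So $A_4=-14$. In characteristic $7$ we have $\kappa'=1$ and $A_6=1$. Thus for
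$p\ne2$ the section $A^*$ vanishes at no ramification point, which proves the
claim.

Let $p=2$, so that $A^*=c_5$ and the degree is $60$. Choose $x$ with
$\deg\phi=4$. The $\phi_i$ are the Taylor coefficients of $\phi$. Above a root of
$\phi$ of multiplicity $m$, the function $\phi_0$ has order $2m$, and these
orders add up to $8$. The solution of \eqref{eq:hyp} is
\[
w=G/H+G^2/H^3+G^4/H^7+\cdots .
\]
It follows that $c_5\equiv\psi_1^4\phi_1\phi_0\pmod{\phi_0^3}$.

Suppose that $\phi'\ne0$. As $\deg\phi'\le2$, the order of $\phi_1$ is at most
$4$, and it is $0$ when $m=1$. In both cases it is less than $4m$. So $c_5$ has
order at most $2m+4$, and the ramification points account for at most $24$ zeros.

Suppose that $\phi'=0$. Then $H$ is even, $\phi_2$ and $\phi_4\ne0$ are
constants, and only $G/H$ contributes to $c_5$:
\[
c_5=\psi_1(\phi_2^2\phi_0^6+\phi_4\phi_0^7)+\psi_3\phi_2\phi_0^7+\psi_5\phi_0^8 .
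\]
The ramification points account for $48$ zeros if $\phi_2\ne0$, and for $56$ if
$\phi_2=0$. In all cases this is less than $60$.

\emph{Step 3: lifting.} Let $\bar P$ be an unramified zero of $A^*$. Apply
Lemma~\ref{lem:toggle} to the tautological point over $B=\cO_{\cX,\bar P}$. We
get a family of normal forms with $a=1/t$ and $g=tb$. The function
$A(\eta,\kappa/t)\in B$ differs from $A(\eta,\kappa)$ by a power of $t$. Its
reduction modulo $\m$ is a unit times $A^*$, so it has an isolated zero at
$\bar P$. Hence $A\not\equiv0$, and by Weierstrass preparation $A$ vanishes at a
point of $C(K)$ reducing to $\bar P$. \qed

\medskip
The bounds $84$ and $560$ of the introduction are the degrees of $\cO_C(7d_4)$
and $\cO_C(7d_6)$.

\section{Characterization of the stable reduction type}\label{sec:stable}

\subsection{Systems of conditions on valuations}

By a \emph{joint covariant} we mean an $\SL_3$-invariant section $\Phi$ of
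$\cO(m_1,\dots,m_N)$ on $\cC^N$, with $m_i\ge0$, homogeneous of some degree $d$
in $F$. We evaluate it at non-flexes $P_1,\dots,P_N$. We always scale $F$ so that
$v(D(F))=0$, and represent $P_i$ by a vector $p_i\in K^3$ with $v(W(p_i))=0$.
Then $54\,v(\Phi)=v(\hat\Phi)$, where
\[
\hat\Phi=\Phi^{54}\,D^{\sum m_i-2d}\prod_iW(p_i)^{-9m_i}.
\]
This is a regular function on $(\cC^\circ)^N$, invariant under $\GL_3$ and under
scaling of $F$.

Fix two finite lists $\Phi_1,\dots,\Phi_n$ and $(\Psi_l)$ of joint covariants,
and put $\delta=\prod_iA_{12}(P_i)$. Consider the family
\begin{equation}\label{eq:family}
\delta^e,\qquad\delta^e\hat\Phi_j^{\,n+1},\qquad\delta^e\hat\Psi_l,\qquad
\prod_{i=1}^NA_{j_i}(P_i)^{54e/d_{j_i}},\qquad
s_*=\delta^e\hat\Phi_1\cdots\hat\Phi_n,
\end{equation}
for all $j$, all $l$ and all $(j_i)\in\{1,\dots,13\}^N$. Here $e$ is the least
positive multiple of $M/54$ such that $36e$ exceeds every exponent of a
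$W(p_i)^{-1}$ in these expressions.

By \eqref{eq:A12}, the section $A_{12}$ of $\cM^{27}$ is locally divisible by
$\gamma^{36}$. So the members of \eqref{eq:family} are sections of
$\cM^{27e}\boxtimes\dots\boxtimes\cM^{27e}$ on $\cY$, and $s_*$ vanishes outside
$(\cC^\circ)^N$. By Lemma~\ref{lem:blowup} they have no common zero.

\begin{proposition}\label{prop:system}
The valuations at $F$ of the coefficients of the primitive resultant of
\eqref{eq:family} determine, for all rational numbers $\lambda_j,\mu_l$, whether
there are non-flexes $P_1,\dots,P_N$ with
\[
v(\hat\Phi_j)=\lambda_j\ \text{ for all }j,\qquad
v(\hat\Psi_l)\ge\mu_l\ \text{ for all }l .
\]
\end{proposition}

\begin{proof}
Multiply the five kinds of sections in \eqref{eq:family} by constants of
valuations $0$, $-(n+1)\lambda_j$, $-\mu_l$, $T$ and $-\sum\lambda_j$. This
rescales the variables of the resultant, so the valuations of its coefficients
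change by known amounts. Lemma~\ref{lem:val}(b) applies equally to the rescaled
family, and tells us whether $s_*$ has the least valuation at some point.

The valuation of $s_*$ is the average of the valuations of the first $n+1$
sections. So it is least exactly where the given system holds and the sections
of the fourth kind have valuation at least $v(\delta^e)$. Hence the system has a
solution if and only if the test succeeds for some $T$.
\end{proof}

\subsection{The resultant $R^{\mathrm{st}}$}\label{sec:Rst}

Let $V$ be the space of quintic forms modulo multiples of $F$. It is isomorphic
to $H^0(C,\omega^5)$, has dimension $18$, and carries a natural $\SL_3$-invariant
volume form. For a set $I$ of $18$ indices, let $[I]$ be the determinant of the
evaluation of $V$ at the $p_i$, $i\in I$. For $j\le18$, let $L_j\in V$ be
$[1,\dots,18]$ regarded as a function of $p_j$.

We define $R^{\mathrm{st}}$ as the primitive resultant of \eqref{eq:family} for
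$N=360$ and the following lists.
\begin{itemize}
\item The $\Phi_j$ are the \emph{brackets}: all the $[I]$, and all the
$\det(p_i,p_{i'},p_{i''})$ with $i<i'<i''$.
\item The $\Psi_l$ are the coefficients of the three polynomials
\[
\Res\Bigl(F,\sum\xi_jL_j,\sum\xi'_jL_j\Bigr),\qquad
F(xp_1+yp_2+zp_3),\qquad F(xp_4+yp_5+zp_6).
\]
\end{itemize}

\subsection{Lattices, nodes and components}

We recall the link between GIT-stability and valuations (compare
\cite{Kol97,SW25}). Let $G$ be a nonzero form of total degree $d$ in one or
several vectors of a space of dimension $n$. For a basis $\mathcal B$, let
$v(G_{\mathcal B})$ be the least valuation of a coefficient of $G$ in that basis,
and put
\[
\hgt(\mathcal B)=v(G_{\mathcal B})-\tfrac dn\,v(\det\mathcal B).
\]
This depends only on the homothety class of the lattice spanned by $\mathcal B$.

\begin{lemma}\label{lem:git}
A class of lattices maximizes $\hgt$ if and only if the corresponding reduction
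of $G$ is GIT-semistable. It is the only maximizing class if and only if this
reduction is GIT-stable.
\end{lemma}

\begin{proof}
Any two lattices have bases which differ by a diagonal matrix. Along the segment
joining them, $\hgt$ is a minimum of affine functions, hence concave. Its initial
slope is the least weight of a monomial of the reduction, for the corresponding
one-parameter subgroup of $\SL_n$. Every one-parameter subgroup over $k$ arises
in this way. Both assertions now follow from the Hilbert--Mumford criterion.
\end{proof}

Let $\cX$ be the stable model of $C$, embedded in $\PP^{17}_\cO$ by the lattice
$\Lambda=H^0(\cX,\omega^5)\subset V$. Represent points $P_i\in C(K)$ by primitive
vectors $e_i\in\cO^{18}$. Let $r(I)$ be the least valuation of a coordinate of
$\bigwedge_{i\in I}e_i$. The reductions $\bar P_i$, $i\in I$, are linearly
independent exactly when $r(I)=0$. For three distinct points put
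\[
\cur(P_1,P_2,P_3)=r(12)+r(13)+r(23)-r(123).
\]
This is a valuative analogue of the Menger curvature.

\begin{lemma}\label{lem:node}
Consider triples of distinct points reducing to a given point $o\in\cX_k$. If $o$
is smooth, then $\cur\le0$. If $o$ is a node of thickness $\theta$, the maximum
of $\cur$ is $\theta/2$.
\end{lemma}

\begin{proof}
If the vector $e$ is a function of a parameter $s$, we have, in terms of divided
differences,
\begin{equation}\label{eq:divided}
e_1\wedge e_2\wedge e_3=\prod_{i<j}(s_j-s_i)\cdot
e(s_1)\wedge e[s_1,s_2]\wedge e[s_1,s_2,s_3].
\end{equation}
At a smooth point, $e$ is an integral power series in a local parameter $s$, and
$r(ij)=v(s_i-s_j)$. So $\cur\le0$.

At a node, take local coordinates with $st=\epsilon$ and $v(\epsilon)=\theta$.
Then $e=a_0+\sum_{n\ge1}(a_ns^n+b_nt^n)$ with integral vectors $a_n,b_n$, and
$\bar a_0,\bar a_1,\bar b_1$ are independent. Hence
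\[
r(ij)=v(e_i-e_j)=\min\bigl(v(s_i-s_j),v(t_i-t_j)\bigr).
\]
Writing the wedge as $e_1\wedge(e_2-e_1)\wedge(e_3-e_1)$ gives $\cur\le r(23)$,
and likewise for the other pairs. To prove $\cur\le\theta/2$ we may thus assume
that all $r(ij)>\theta/2$, and by symmetry that $v(s_1)\le\theta/2$. Then all
$v(s_i)$ are equal, and $r(ij)=v(s_i-s_j)$. A divided difference of order $m$ of
$t^n=\epsilon^ns^{-n}$ has valuation at least $(n-m)\theta/2$. So
\eqref{eq:divided} gives $\cur\le\theta/2$.

Finally, choose the points with $v(s_i)=v(s_i-s_j)=\theta/2$. Then
$r(ij)=\theta/2$. The term $a_0\wedge a_1\wedge b_1$ of the wedge has coefficient
$\pm\epsilon\prod(s_j-s_i)/(s_1s_2s_3)$, of valuation $\theta$. All other terms
have valuation at least $3\theta/2$. So $\cur=\theta/2$.
\end{proof}

Call a set of $81$ distinct points of $\cX_k$ \emph{pure} if any $21$ of them
span the same linear space as the whole set.

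\begin{lemma}\label{lem:comp}
The spans of the pure sets are exactly the spans $\langle Z\rangle$ of the
irreducible components $Z$ of $\cX_k$. As sets, $\langle Z\rangle\cap\cX_k=Z$. If
$Z$ has arithmetic genus $g_Z$ and meets the other components in $n_Z$ points,
then $\dim\langle Z\rangle+1=9(g_Z-1)+5n_Z$.
\end{lemma}

\begin{proof}
A component has degree at most $20$, so any $21$ of its points span
$\langle Z\rangle$. There are at most $4$ components, so among $81$ points some
$21$ lie on one component. This proves the first assertion.

Let $Z'$ be the union of the other components, and let $o\in\cX_k\setminus Z$.
The subsheaf of $\omega^5$ of sections vanishing on $Z$ and at $o$ is
$\omega_{Z'}\otimes\omega^4\otimes\m_o$. Its $H^1$ is dual to
$\operatorname{Hom}(\m_o,\omega^{-4}|_{Z'})$. This is zero, since $\omega^{-4}$
has degree at most $-4$ on each component and $o$ has at most two branches. The
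same holds without $o$. So $H^0(\cX_k,\omega^5)$ surjects onto
$H^0(Z,\omega^5|_Z)$, and $o\notin\langle Z\rangle$. By Riemann--Roch,
$h^0(Z,\omega^5|_Z)=5(2g_Z-2+n_Z)+1-g_Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stable}}

A \emph{configuration} is a tuple of $360$ non-flexes at which no bracket
vanishes. Proposition~\ref{prop:system} tells us whether one exists. If not, all
points of $C$ are flexes, so $K$ has characteristic $3$ by
Section~\ref{sec:three}. Then $C$ has good quartic reduction by
Lemma~\ref{lem:three}, and we are done. Otherwise configurations are dense in
$C(K)^{360}$ for the topology defined by $v$.

(a) Apply Lemma~\ref{lem:git} to the Chow form $\Res(F,\cdot,\cdot)$ on
$V\times V$. Its reduction with respect to $\Lambda$ is the Chow form of $\cX_k$.
By \cite[Thm.~5.1]{Mum77}, the Chow form of a $5$-canonically embedded stable
curve is GIT-stable, in any characteristic. So the class of $\Lambda$ is the only
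maximum of $\hgt$.

A configuration and a vector $c\in\Q^{18}$ define a basis $\mathcal B$ of $V$:
multiply each $L_j$ by a constant of valuation $c_j$. If
$\bar P_1,\dots,\bar P_{18}$ are independent in $\PP^{17}_k$, some $c$ gives a
basis of $\Lambda$. We have $v(\det\mathcal B)=\sum c_j+17\,v([1,\dots,18])$. So
once $c$ and the valuations of the brackets are fixed, a lower bound on
$\hgt(\mathcal B)$ is a system of lower bounds on the $v(\Psi_l)$.

By Proposition~\ref{prop:system}, we therefore know the maximum of $\hgt$. We
also know the set $\Sigma$ of all pairs, consisting of the valuations of the
brackets and the vector $c$, which occur when $\mathcal B$ spans a lattice
homothetic to $\Lambda$.

An element of $\Sigma$ determines all the numbers $r(I)$. Indeed, the matrix
$(L_j(p_i))$ is $[1,\dots,18]$ times the identity in its first $18$ columns. So
each of its minors is zero or, up to sign, a bracket times a power of
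$[1,\dots,18]$. In particular we know which reductions coincide and the dimension
of the span of any set of them.

Divide the indices $19,\dots,360$ into six triples and four blocks of $81$. Say
that a triple \emph{marks} a point $o$ if its three points reduce to $o$ and
$\cur>0$. Choose an element of $\Sigma$ which maximizes the number of marked
points plus the number of distinct spans of pure blocks. Among these, maximize
the sum, over the marked points, of the largest value of $\cur$ of a triple
marking that point.

The curve $\cX_k$ has at most six nodes and four components, and the triples and
blocks can be placed independently. By Lemmas~\ref{lem:node}
and~\ref{lem:comp}, the maxima are attained, and the chosen element has the
following properties.
\begin{itemize}
\item The marked points are exactly the nodes, and the largest value of $\cur$ at
a node is half its thickness.
\item The spans of the pure blocks are exactly the spaces $\langle Z\rangle$.
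\end{itemize}
A node lies on $Z$ if and only if it lies in $\langle Z\rangle$, and the $r(I)$
decide this. A node lying on just one component is a loop. We thus obtain the
dual graph with its thicknesses. Lemma~\ref{lem:comp} gives $g_Z$, and
subtracting the number of loops at $Z$ gives the geometric genus.

(b) Apply Lemma~\ref{lem:git} to $F$ itself. A maximizing class exists by
\cite[Cor.~3.5]{LLLR21}. A GIT-semistable quartic is not supported on a line. So
every maximizing lattice has a basis consisting of multiples of three points of
$C$, and any two such lattices have bases proportional to $(p_1,p_2,p_3)$ and
$(p_4,p_5,p_6)$ for some configuration.

As in (a), Proposition~\ref{prop:system} gives the maximum of $\hgt$. It also
gives all the valuations of brackets and scaling factors for which both bases
attain this maximum. By Cramer's rule these data decide whether the two lattices
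are homothetic. So we know whether the maximizing class is unique, which by
Lemma~\ref{lem:git} is the property in (b). \qed

\end{document}
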